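\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\MinResLoc}{MinResLoc}
\DeclareMathOperator{\hypRes}{hypRes}
\DeclareMathOperator{\BC}{BC}

\begin{document}

\title[Optimal stationarity and wild equidistribution]{Optimal stationarity of minimal resultant loci and wild equidistribution of resultant measures for non-archimedean polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

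\begin{abstract}
We show that Rumely's minimal resultant loci of the iterates $P^j$ of a non-archimedean polynomial of degree $d>1$ are stationary as soon as $(1-1/d)^j\le 1/2$, and that this bound is optimal in every degree and over every ground field. The same bound is the exact constant in DeMarco's finiteness theorem for degenerate complex polynomials. We also determine, without assuming tameness, when the resultant measures on Trucco's trees equidistribute towards the equilibrium measure: this happens if and only if the local degree of $P$ is almost everywhere constant. The condition holds whenever the residue characteristic does not divide $d$. In general the measures need not converge at all.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ denotes a complete, algebraically closed, non-trivially valued non-archimedean field, of any characteristic and of any residue characteristic $p\ge0$. The Berkovich projective line $\sP^1$ over $K$ is a tree with a non-strict ordering $\prec$ whose maximum is $\infty$. We write $D_\xi:=\{\cdot\prec\xi\}$, and denote by $\rho$ the hyperbolic metric on $\sH^1:=\sP^1\setminus\bP^1$. To a rational function $\phi\in K(z)$ of degree $>1$, Rumely \cite{Rum15,Rum17} attached its \emph{minimal resultant locus} $\MinResLoc_\phi\subset\sH^1$. The type II points of this locus correspond to the coordinates in which $\phi$ has semistable reduction.

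Let $P\in K[z]$ have degree $d>1$, Berkovich Julia set $\sJ_P$, and equilibrium measure $\mu_P$. Its \emph{base point} $\xi_P$ is the least $\xi$ with $\sJ_P\subset D_\xi$, and its \emph{Trucco's trees} are $\Gamma_n:=P^{-n}([\xi_P,\infty])$, $n\ge0$ (cf.\ \cite{Tru}). Nie and Okuyama \cite{NO} computed the signed \emph{resultant measures} $\nu_{P^j,\Gamma_n}$ on these trees and studied their barycenters $\BC(\nu_{P^j,\Gamma_n})$. They deduced that $\MinResLoc_{P^j}$ is a singleton independent of $j\ge d-1$, and that it equals $\BC(\nu_{P^j,\Gamma_n})$ if moreover $n\ge j-1$ \cite[Theorems 3 and 4]{NO}. For tame $P$, they also proved that the resultant measures equidistribute \cite[Theorem 5]{NO}.

Our aim is to find the exact range of validity of both statements. Set
\[
 \kappa=\kappa(d):=\min\Bigl\{j\ge1:\Bigl(1-\frac1d\Bigr)^j\le\frac12\Bigr\}=d\log2+O(1).
\]
For $d=2,\dots,10$, its values are $1,2,3,4,4,5,6,6,7$, and $\kappa(d)<d-1$ for every $d\ge6$. Our first main result is the optimal stationarity theorem.

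\begin{thm}\label{thm:stat}
Let $d>1$.
\begin{enumerate}[{\em (i)}]
\item For every $P\in K[z]$ of degree $d$, there is a least point $\alpha_P$ satisfying $\mu_P(D_{\alpha_P})>1/2$. It is a type II point of $\Gamma_{\kappa-1}$, and
\[
 \MinResLoc_{P^j}=\BC(\nu_{P^j,\Gamma_n})=\{\alpha_P\}\quad\text{for all }j\ge\kappa\text{ and }n\ge\kappa-1 .
\]
For $j\ge\kappa$, the reduction of $P^j$ at $\alpha_P$ is stable.
\item Both bounds are optimal for every $K$ and every $d\ge3$. There is a polynomial $P$ of degree $d$ with $\MinResLoc_{P^j}\ne\{\alpha_P\}$ for all $j<\kappa$, and there is one with $\alpha_P\notin\Gamma_{\kappa-2}$.
\end{enumerate}
\end{thm}

The first example in (ii) is essentially that of \cite[\S7.3]{NO}, where it is worked out for $d\le8$. For a general rational function, Jacobs \cite{Jac} showed that the minimal resultant loci of the iterates accumulate only on the barycenter of the equilibrium measure. Eventual stationarity for quadratic rational functions is studied in \cite{Oku26}.

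Besides \cite{NO}, the closest predecessor of Theorem \ref{thm:stat} is DeMarco's work \cite{DeM} on degenerating complex polynomials. Let $\overline{\mathrm M}_d$ be Silverman's GIT compactification of the moduli space of rational functions over $\bC$ \cite{Sil}. Let $\widehat{\mathrm{MP}}_d$ be the closure in $\prod_{j\ge1}\overline{\mathrm M}_{d^j}$ of the set of all $([P^j])_{j\ge 1}$, where $P\in\bC[z]$ has degree $d$. DeMarco proved that a point of $\widehat{\mathrm{MP}}_d$ is determined by its first $N$ coordinates if $(1-1/d)^{N-1}<1/2$, which for $d\ge3$ means $N\ge\kappa+1$. Our proof of Theorem \ref{thm:stat}(i) is short. It uses the mass bound and the integrality argument of \cite[\S\S2, 6]{DeM}, carries them over to every $K$, and saves one iterate. No further saving is possible.

\begin{thm}\label{thm:moduli}
For $d>1$ and $N\ge1$, the projection $\widehat{\mathrm{MP}}_d\to\prod_{j=1}^N\overline{\mathrm M}_{d^j}$ is injective if and only if $N\ge\kappa(d)$.
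\end{thm}

We now turn to the resultant measures themselves, which occupy most of this paper. Suppose that $P$ is \emph{non-simple}, i.e., $\mu_P\neq\delta_{\xi_P}$. Let
\begin{equation}\label{eq:three}
 \overline{\nu^+_{P^j,\Gamma_n}},\qquad\overline{\nu^-_{P^j,\Gamma_n}},\qquad\overline{|\nu_{P^j,\Gamma_n}|}
\end{equation}
be the positive part, the negative part, and the total variation of $\nu_{P^j,\Gamma_n}$, normalized (for $n\gg1$) to have mass $1$. Set
\[
 \sL_n:=P^{-n}(\xi_P),\quad N_n:=\#\sL_n,\quad\lambda_n:=\frac1{N_n}\sum_{y\in\sL_n}\delta_y,\quad e:=\min_{x\in\sJ_P}\deg_x(P).
\]
The points of $\sL_n$ are counted without multiplicity. In the tame case only boundedly many of them are ramified, and the proof in \cite{NO} rests on this. In the wild case all of them may be ramified. Our second main result replaces tameness by a necessary and sufficient condition.

\begin{thm}\label{thm:equi}
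For every non-simple $P\in K[z]$ of degree $d>1$, the following are equivalent.
\begin{enumerate}[{\em (i)}]
\item For every $j\ge1$, all three measures \eqref{eq:three} tend weakly to $\mu_P$ as $n\to\infty$.
\item For some $j\ge1$, one of them does.
\item $\lambda_n\to\mu_P$ weakly.
\item $N_n^{1/n}\to d/e$.
\item The local degree $\deg_{\,\cdot}(P)$ is constant $\mu_P$-almost everywhere.
\end{enumerate}
\end{thm}

The next theorem makes these conditions easy to check. Let $\chi:=\int\log|P'|\,\rd\mu_P\in[-\infty,\infty)$ be the Lyapunov exponent. A tame polynomial has a separable tangent map at every type II point \cite[Corollary 7.13]{Fab}. It turns out that separability at one point is enough.

\begin{thm}\label{thm:criteria}
Let $P\in K[z]$ be non-simple of degree $d>1$.
\begin{enumerate}[{\em (i)}]
\item If the tangent map of $P$ at $\xi_P$ is separable, in particular if $p\nmid d$, then the conditions in Theorem \ref{thm:equi} hold.
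\item If $\sJ_P\cap\bP^1\ne\emptyset$, then they hold if and only if $\chi\ge0$.
\item We have $\lim_{n\to\infty}N_n/d^n>0$ if and only if $\chi>0$, and then they hold.
\end{enumerate}
\end{thm}

One might hope that in the remaining cases the measures converge to some other limit. Our final result rules this out as a general statement.

\begin{thm}\label{thm:diverge}
If $p>0$, then there is a non-simple $P\in K[z]$ for which neither $\lambda_n$ nor any of the measures \eqref{eq:three}, for any $j\ge1$, converges weakly as $n\to\infty$.
\end{thm}

We do not classify the polynomials for which these measures converge to a limit other than $\mu_P$.

A key step towards Theorem \ref{thm:equi} is that $(N_n)$ always satisfies a renewal equation (Lemma \ref{lem:renewal}). We also use ideas of Favre and Rivera-Letelier \cite{FRL25}, who related the sign of $\chi$ to wild ramification. The precise debts are recorded in Section \ref{sec:equi}.

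\subsection*{Organization of this paper}
Section \ref{sec:back} collects background. Theorems \ref{thm:stat} and \ref{thm:moduli} are proved in Sections \ref{sec:stat} and \ref{sec:moduli}. In Section \ref{sec:count}, we reduce equidistribution to a ratio limit for $N_n$. Theorems \ref{thm:equi}, \ref{thm:criteria}, and \ref{thm:diverge} are proved in Sections \ref{sec:equi}, \ref{sec:criteria}, and \ref{sec:diverge}.

\section{Background}\label{sec:back}

General references are \cite{BR,FRL10}. The Gauss point is denoted by $\xi_g$, and the component of $\sP^1\setminus\{\xi\}$ in a direction $\vec v\in T_\xi\sP^1$ by $U(\vec v)$.

\subsection{Slopes and reductions}
Let $\phi\in K(z)$ have degree $d>1$. The set $\MinResLoc_\phi$ is the minimum locus of the convex, piecewise affine function $\hypRes_\phi$ on $(\sH^1,\rho)$ introduced in \cite{Oku20}. For a type II point $\xi$ and $\vec v\in T_\xi\sP^1$, call $(\phi^*\delta_\xi)(U(\vec v))$ the \emph{depth} of $\vec v$. Call $\vec v$ \emph{fixed} if $\phi(\xi)\in U(\vec v)$, or if $\phi(\xi)=\xi$ and $\phi_*\vec v=\vec v$. Then
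\begin{equation}\label{eq:slope}
 (d-1)\,\rd_{\vec v}\hypRes_\phi=-(\phi^*\delta_\xi)(U(\vec v))+
 \begin{cases}(d-1)/2&\text{if $\vec v$ is fixed},\\ (d+1)/2&\text{otherwise}.\end{cases}
\end{equation}
The reduction of $\phi$ at $\xi$ is semistable (resp.\ stable) if and only if all these slopes are $\ge0$ (resp.\ $>0$). See \cite[\S3.1]{NO}, \cite[Theorem C]{Rum17}, and \cite[(1.1), (1.2)]{Oku26}. If $\phi(\xi)\ne\xi$, then the reduction is the degenerate map whose constant value is the direction of $\phi(\xi)$ and whose common factor vanishes at each $\vec v$ to the order given by its depth.

\subsection{Polynomials and Trucco's trees}
Let $P\in K[z]$ have degree $d>1$, and write $\sJ=\sJ_P$, $\mu=\mu_P$, and $q:=1-1/d$. The basin $\Omega$ of $\infty$ is a domain with boundary $\sJ$. Let $\Gamma_\infty$ be the compact, completely invariant tree spanned by $\sJ\cup\{\infty\}$. Each of its points is comparable with $\xi_P$.

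\begin{fact}[{\cite[Fact 2.3, Lemma 4.1, Fact 4.2]{NO}}]\label{fact:poly}
For $x\ne\infty$, the map $P:D_x\to D_{P(x)}$ is onto and has degree $\deg_x(P)$. The map $P:[x,\infty]\to[P(x),\infty]$ is an increasing homeomorphism which multiplies $\rho$ locally by $\deg_{\,\cdot}(P)$. This degree is non-decreasing on $[x,\infty]$ and constant near $x$ there.

Suppose that $P$ is non-simple. Then $\xi_P\precneqq P(\xi_P)$, $\xi_P\in\Omega$, $\deg_{\xi_P}(P)=d$, $N_1\ge2$, and
\begin{equation}\label{eq:drop}
 \deg_x(P)\le d-1\quad\text{for }x\in\Gamma_\infty\text{ with }x\precneqq\xi_P .
\end{equation}
The disks $D_y$, $y\in\sL_n$, partition $P^{-n}(D_{\xi_P})$. Each point of $\sL_{n+1}$ lies strictly below exactly one point of $\sL_n$, of which it is a \emph{child}. For $y\in\sL_n$ with $n\ge1$, $P$ maps the children of $y$ onto those of $P(y)$.
\end{fact}

For non-simple $P$, put $\sL:=\bigsqcup_n\sL_n$. For $x\in P^{-n}(D_{\xi_P})$, let $x_n$ be the point of $\sL_n$ above $x$. The infinite descending paths from $\xi_P$ in $\sL$ are exactly the sequences $(x_n)$ with $x\in\sJ$, and $\bigcap_n(\Gamma_\infty\cap D_{x_n})=\{x\}$. In particular $x_n\to x$, and the sets $\sJ\cap D_y$, $y\in\sL$, form a basis of the topology of $\sJ$.

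From $P^*\mu=d\cdot\mu$ we get, for every $y\neq\infty$ and every Borel set $A$,
\begin{equation}\label{eq:mass}
 \mu\bigl(D_y\cap P^{-n}(A)\bigr)=d^{-n}\deg_y(P^n)\,\mu\bigl(D_{P^n(y)}\cap A\bigr).
\end{equation}
Hence, for non-simple $P$, we have $\mu(D_y)=d^{-n}\deg_y(P^n)\le q^n$ for $y\in\sL_n$, and $x_n$ and $P^n(x)$ are independent under $\mu$. Thus $\mu$ is mixing and has no atoms.

Let $P^{[i]}$ be the Hasse derivatives, so that $P(z+h)=\sum_iP^{[i]}(z)h^i$. The Newton polygon gives
\begin{equation}\label{eq:taylor}
 \diam P(x)=\max_{1\le i\le d}|P^{[i]}(x)|(\diam x)^i\quad\text{for }x\in\sH^1,
\end{equation}
and $\deg_x(P)$ is the largest $i$ attaining the maximum. At a type II point, the tangent map is separable if and only if $i=1$ attains the maximum.

\subsection{Resultant measures}
We use only the following properties of $\nu_{P^j,\Gamma_n}$. None of them requires tameness.

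\begin{fact}[{\cite[Lemma 3.6, Theorem 5.1(A), Lemma 5.2]{NO}}]\label{fact:res}
The set $\BC(\nu_{P^j,\Gamma_n})$ is the minimum locus of $\hypRes_{P^j}$ on $\Gamma_n$. The measure $\nu_{P^j,\Gamma_n}$ is supported in $\Gamma_n\cap D_{\xi_P}$, and $-1\le\nu_{P^j,\Gamma_n}(D_y)\le1$ for $y\in\Gamma_n$. Finally, $(d^j-1)\nu^-_{P^j,\Gamma_n}$ is the sum of the $\delta_y$ over those $y\in\sL_n$ with $y\not\prec P^j(y)$.
\end{fact}

\section{Proof of Theorem \ref{thm:stat}}\label{sec:stat}

\begin{lemma}\label{lem:depth}
Let $\phi\in K(z)$ have degree $d>1$. If $\xi$ and the Julia set of $\phi$ lie in one component of $\sP^1\setminus\{\phi^j(\xi)\}$, then $((\phi^j)^*\delta_\xi)(U(\vec v))=d^j\mu_\phi(U(\vec v))$ for all $\vec v\in T_\xi\sP^1$.
\end{lemma}

\begin{proof}
The function $x\mapsto((\phi^j)^*\delta_x)(U(\vec v))$ is constant on that component \cite[Proposition 3.10]{Fab}. Integrate it against $\mu_\phi$.
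\end{proof}

\subsection{Proof of (i)}
If $P$ is simple, then every $P^j$ has good reduction at $\alpha_P=\xi_P$, and the assertions are clear. Suppose that $P$ is non-simple.

The set $H:=\{\xi\neq\infty:\mu(D_\xi)>1/2\}$ is a non-empty chain in $\Gamma_\infty$. Pick $\xi\in H$. If $P^{\kappa-1}(\xi)\precneqq\xi_P$, then all of $\xi,\dots,P^{\kappa-1}(\xi)$ lie strictly below $\xi_P$. By \eqref{eq:drop} and \eqref{eq:mass}, this gives $\mu(D_\xi)\le q^\kappa\le1/2$, which is absurd. Hence $\xi\in\Gamma_{\kappa-1}$, and $d^{\kappa-1}\mu(D_\xi)=\deg_\xi(P^{\kappa-1})$ is an integer.

So $\mu(D_\xi)$ takes finitely many values on $H$, and the infimum $\alpha=\alpha_P$ of $H$ belongs to $H$. In particular,
\[
 \alpha\in\Gamma_{\kappa-1}\quad\text{and}\quad d^{\kappa-1}\bigl(\mu(D_\alpha)-\tfrac12\bigr)\ge\tfrac12 .
\]
Let $\vec v_\infty\in T_\alpha\sP^1$ be the direction of $\infty$. By the minimality of $\alpha$, we have $\mu(U(\vec v))\le1/2$ for $\vec v\ne\vec v_\infty$. As $\mu(\{\alpha\})=0$, there are at least two such directions, so $\alpha$ is of type II.

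Let $j\ge\kappa$. Then $\alpha\prec\xi_P\precneqq P^j(\alpha)$. Thus Lemma \ref{lem:depth} applies, and $\vec v_\infty$ is the only fixed direction for $P^j$. By \eqref{eq:slope},
\begin{align*}
 (d^j-1)\,\rd_{\vec v}\hypRes_{P^j}&=d^j\bigl(\tfrac12-\mu(U(\vec v))\bigr)+\tfrac12>0\quad\text{for }\vec v\ne\vec v_\infty,\\
 (d^j-1)\,\rd_{\vec v_\infty}\hypRes_{P^j}&=d^j\bigl(\mu(D_\alpha)-\tfrac12\bigr)-\tfrac12\ge\tfrac12(d^{j-\kappa+1}-1)>0 .
\end{align*}
Hence the reduction at $\alpha$ is stable and, by convexity, $\alpha$ is the only minimum point of $\hypRes_{P^j}$. Since $\alpha\in\Gamma_n$ for $n\ge\kappa-1$, Fact \ref{fact:res} completes the proof.\qed

\begin{remark}
The argument also gives eventual stationarity, with no uniform bound, for a non-simple rational function $\phi$ having an attracting fixed point $\infty$ whose whole basin $\Omega$ is connected. Define $\alpha$ as the infimum above. Every direction at $\alpha$ has mass $\le1/2$ and $\mu_\phi$ has no atoms, so the Julia set $\partial\Omega$ meets two directions. Hence $\alpha\in\Omega$. It follows that $\mu_\phi(D_\alpha)>1/2$ and that Lemma \ref{lem:depth} applies for $j\gg1$. All slopes at $\alpha$ are then positive for $j\gg1$.
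\end{remark}

\subsection{Examples: proof of (ii)}\label{sec:examples}
Let $d\ge3$, so that $\kappa\ge2$, and pick $\pi\in K$ with $0<|\pi|<1$.

First let $P(z)=z^{d-1}(1+\pi z)$. The point $\xi_g$ is fixed with local degree $d-1\in(1,d)$. So $P$ is non-simple, and $\xi_g\ne\alpha_P$ because $\alpha_P\in\Omega$. For $P^j$, the only direction at $\xi_g$ of positive depth is that of $\infty$, of depth $d^j-(d-1)^j$. If $j<\kappa$, this integer is $<d^j/2$, hence $\le(d^j-1)/2$. So $\xi_g\in\MinResLoc_{P^j}$ by \eqref{eq:slope}.

Next put $m_k:=\sum_{i=0}^{k-1}(d-1)^i$ and $m:=m_{\kappa-1}$. Let $g$ be monic of degree $d-1$, with $g(0)=0$ and with integral roots in distinct residue classes. For $|b|=1$, set
\[
 P_b(z):=b\pi^{-1}g(z)(1-\pi^mz).
\]
The points $0$ and $\pi^{-m}$ have bounded orbits, and every $z$ with $|z|>|\pi|^{-m}$ escapes. So the base point is the disk $\{|z|\le|\pi|^{-m}\}$. For $k<\kappa-1$, $P_b$ maps $\{|z|\le|\pi|^{-m_k}\}$ onto $\{|z|\le|\pi|^{-m_{k+1}}\}$ with degree $d-1$. Hence $P_b$ is non-simple, $\xi_g\in\sL_{\kappa-1}$, and $\mu_{P_b}(D_{\xi_g})=q^{\kappa-1}>1/2$. Thus $\alpha_{P_b}\in\Gamma_{\kappa-1}\cap D_{\xi_g}=\{\xi_g\}$, and this point is not in $\Gamma_{\kappa-2}$.\qed

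\section{Proof of Theorem \ref{thm:moduli}}\label{sec:moduli}

Let $K$ be the completed algebraic closure of $\bC((\pi))$, and let $X_n$ be the image of $\widehat{\mathrm{MP}}_d$ in $\prod_{j\le n}\overline{\mathrm M}_{d^j}$. By curve selection, every point of $X_n$ is the specialization at $\pi=0$ of $([P^j])_{j\le n}$ for some $P\in K[z]$ of degree $d$. Its $j$-th coordinate is the class of any semistable reduction of $P^j$.

Let $n\ge\kappa$. If $P$ is simple, then the first coordinate is the class of a polynomial of degree $d$, and the others are the classes of its iterates. If $P$ is non-simple and $j\ge\kappa$, then by Section \ref{sec:stat} the reduction of $P^j$ at $\alpha_P$ is stable, has the constant value $\infty$, and has depths $d^j\mu_P(U(\vec v))$. The class of a stable point is a single orbit, so the $\kappa$-th coordinate determines all later ones. It also tells the two cases apart. Hence $X_n\to X_\kappa$ is injective for all $n\ge\kappa$, which proves the ``if'' part.

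For the converse we may assume $d\ge3$. Take $P_b$ as in Subsection \ref{sec:examples}, with $g\in\bC[z]$ and $b\in\bC^\times$. By induction, modulo $\pi$,
\[
 \pi^{m_j}P_b^j\equiv
 \begin{cases}
  b^{m_j}g^{(d-1)^{j-1}}&\text{for }1\le j<\kappa,\\
  b^{m_\kappa}g^{(d-1)^{\kappa-1}}\bigl(1-b^mg^{(d-1)^{\kappa-2}}\bigr)&\text{for }j=\kappa,
 \end{cases}
\]
where the exponents on $g$ denote powers. For $j<\kappa$, the reduction of $P_b^j$ at $\xi_g$ is therefore independent of $b$. It is semistable, since its depths are $d^j-(d-1)^j\le(d^j-1)/2$ at $\infty$ and $(d-1)^{j-1}\le d^j/2$ at the roots of $g$.

For $j=\kappa$, the reduction is stable because $\alpha_{P_b}=\xi_g$. Let $Z_b\subset\bC$ be the zero set of the polynomial displayed for $j=\kappa$. A conjugacy between the reductions for $b$ and $b'$ fixes their constant value $\infty$, so it is an affine map sending $Z_b$ onto $Z_{b'}$. As $Z_{b'}$ contains the $d-1\ge2$ roots of $g$, only finitely many affine maps can occur for a given $b$. Moreover $Z_{b'}$ determines $(b')^m$. So the $P_b$ yield infinitely many points of $X_\kappa$ over one point of $X_{\kappa-1}$.\qed

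\section{Counting the ends of Trucco's trees}\label{sec:count}

From now on $P$ is non-simple, and ``a.e.'' refers to $\mu$. Note that $\deg_{\,\cdot}(P)\ge e$ on $\Gamma_\infty$. Set
\[
 u_n:=N_n\Bigl(\frac ed\Bigr)^n=\int\frac{e^n}{\deg_{x_n}(P^n)}\,\rd\mu(x).
\]
Let $y\in\sL_k$. Each point of $\sL_n$ has at least one and at most $e^{-k}\deg_y(P^k)$ preimages under $P^k$ in $D_y$. Summing over $y$ gives $u_ku_n\le u_{n+k}\le u_n$, so that $N_n\ge2^n$ and
\begin{equation}\label{eq:compare}
 d^{-k}\le\lambda_{n+k}(D_y)\le\frac{u_n}{u_{n+k}}\,\mu(D_y)\le\frac{\mu(D_y)}{u_k}\qquad(y\in\sL_k,\ n\ge0).
\end{equation}
Since $\sum_{y\in\sL_n}\deg_y(P)=dN_{n-1}$, we also have
\begin{equation}\label{eq:ratio}
 \frac{u_{n-1}}{u_n}=\int\frac{\deg_y(P)}e\,\rd\lambda_n(y).
\end{equation}

\begin{lemma}\label{lem:reduce}
\begin{enumerate}[{\em (a)}]
\item For each $j\ge1$, the difference between $\lambda_n$ and any of the measures \eqref{eq:three} tends weakly to $0$.
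\item If $\lambda_n$ converges weakly, then $N_{n+1}/N_n$ converges.
\item $\lambda_n\to\mu$ weakly if and only if $u_{n+1}/u_n\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, the oscillation of a continuous function on $\Gamma_\infty\cap D_y$ tends to $0$ as $k\to\infty$, uniformly in $y\in\sL_k$. Moreover $\mu$ and all $\lambda_n$, $n\ge k$, are carried by the disjoint union of these finitely many compact sets. So a sequence of probability measures on $\Gamma_\infty$ is weakly asymptotic to $\lambda_n$, or to $\mu$, as soon as this holds for the mass of each $D_y$, $y\in\sL$. For the same reason, $\lambda_n\to\lambda$ weakly implies $\lambda_n(D_y)\to\lambda(D_y)$.

(a) If $y\in\sL_n$ and $y\prec P^j(y)$, then $y\ne P^j(y)$ since $y\in\Omega$. So $D_y$ contains a root of $P^j(z)-z$, by the Newton polygon. There are thus at most $d^j$ such $y$. By Fact \ref{fact:res}, for each $y\in\sL$,
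\[
 (d^j-1)\,\nu^\pm_{P^j,\Gamma_n}(D_y)=N_n\lambda_n(D_y)+O(1)\quad\text{as }n\to\infty .
\]
The case $y=\xi_P$ gives the total masses, and (a) follows because $N_n\to\infty$.

(b), (c) Pick $y\in\sL\setminus\sL_0$ with $\deg_y(P)=e$. For $n\gg1$, $P$ maps $\sL_{n+1}\cap D_y$ bijectively onto $\sL_n\cap D_{P(y)}$. If $\lambda_n\to\lambda$, then $\lambda(D_y)>0$ by \eqref{eq:compare}, and $N_{n+1}/N_n\to\lambda(D_{P(y)})/\lambda(D_y)$. For $\lambda=\mu$, this limit is $d/e$ by \eqref{eq:mass}.

Conversely, if $u_{n+1}/u_n\to1$, then \eqref{eq:compare} gives $\limsup_n\lambda_n(D_y)\le\mu(D_y)$ for all $y\in\sL_k$. Both $\lambda_n(D_y)$ and $\mu(D_y)$ sum to $1$ over $\sL_k$, so $\lambda_n(D_y)\to\mu(D_y)$.
\end{proof}

For $x\in D_{\xi_P}$, put
\[
 t(x):=\log(\diam\xi_P/\diam x)\in[0,\infty].
\]
This is the distance from $x$ to $\xi_P$, and it is infinite exactly at classical points. By ergodicity, either $t=\infty$ a.e.\ or $t<\infty$ a.e. Let $t_-,t_+>0$ be the minimum and maximum of $t$ on $\sL_1$. For $x\in\sJ$, the map $P^{n-1}$ sends $[x_n,x_{n-1}]$ onto $[y,\xi_P]$ for some $y\in\sL_1$. By Fact \ref{fact:poly},
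\begin{equation}\label{eq:edge}
 \frac{t_-}{\deg_{x_{n-1}}(P^{n-1})}\le t(x_n)-t(x_{n-1})\le\frac{d\cdot t_+}{\deg_{x_n}(P^n)} .
\end{equation}
In particular, if $e\ge2$, then $t$ is finite and continuous on $\sJ$.

\begin{lemma}\label{lem:renewal}
There are integers $a_k\ge0$ such that $N_n=\sum_{k=1}^na_kN_{n-k}$ for all $n\ge1$. If $t=\infty$ a.e., then $u_{n+1}/u_n\to1$.
\end{lemma}

\begin{proof}
For each $y\in\sL\setminus\sL_0$ and each child $w$ of $P(y)$, \emph{mark} exactly one child of $y$ that is mapped to $w$. Call $k\in\{1,\dots,n\}$ a \emph{cut} of $x\in\sL_n$ if $P^i(x_l)$ is marked whenever $0\le i<k<l\le n$. Note that $n$ is always a cut.

A descending path from $P(y)$ has exactly one lift from $y$ whose later vertices are all marked. Applying this $k$ times, we see that $x\mapsto(x_k,P^k(x))$ is a bijection from the set of $x\in\sL_n$ with cut $k$ onto $\sL_k\times\sL_{n-k}$. If $k$ is a cut of $x$ and $k'<k$, then $k'$ is a cut of $x$ if and only if it is a cut of $x_k$, because the conditions with $l>k$ already hold. Sorting $\sL_n$ by the first cut gives the equation, where $a_k$ counts the points of $\sL_k$ whose only cut is $k$.

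The rest is a classical argument on renewal sequences (cf.\ \cite{GOR}). With $f_k:=a_k(e/d)^k$, we have $u_0=1$ and $u_n=\sum_{k=1}^nf_ku_{n-k}$. If $t=\infty$ a.e., then integrating and summing \eqref{eq:edge} gives $\sum_nu_n\ge\sum_nN_n/d^n=\infty$. This forces $\sum_kf_k\ge1$, for otherwise $\sum_nu_n=(1-\sum_kf_k)^{-1}$. As $(u_n)$ is non-increasing, we have $1\ge u_n/u_{n-1}\ge\sum_{k\le n}f_k$, and the assertion follows.
\end{proof}

\section{Proof of Theorem \ref{thm:equi}}\label{sec:equi}

\subsection{Regular preimages}
Let $E\subset K$ be the finite set of zeros of those $P^{[i]}$, $i\ge1$, that are not identically zero. If $D_y\cap E=\emptyset$, then every $|P^{[i]}|$ is constant on $D_y$. By \eqref{eq:taylor}, for $x\in D_y$, $\diam P(x)$ is then a strictly increasing function of $\diam x$ alone, and $\deg_x(P)$ is a non-decreasing function of $\diam x$ alone.

For $w\in\sL$ and $n\ge1$, call $y\in P^{-n}(w)$ \emph{regular} if $D_{P^k(y)}\cap E=\emptyset$ for $0\le k<n$. In that case,
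\begin{equation}\label{eq:radial}
 \text{on $D_y$, both $\deg_x(P)$ and $\deg_x(P^n)$ are non-increasing functions of $t(P^n(x))$ alone.}
\end{equation}
The following is the usual count of inverse branches \cite{FLM,Lyu}; see also \cite[\S3]{FRL25}.

\begin{lemma}\label{lem:regular}
For each $\eta>0$ there is a finite set $E_\eta\supset E$ in $K$ with the following property. If $w\in\sL$ and $D_w\cap E_\eta=\emptyset$, then for all $n\ge1$ the sum of $\deg_y(P^n)$ over the non-regular $y\in P^{-n}(w)$ is at most $\eta d^n$.
\end{lemma}

\begin{proof}
Choose $m$ with $\#E\cdot\sum_{i>m}q^i\le\eta$, and set $E_\eta:=\bigcup_{i=0}^mP^i(E)$. At most $\#E$ points $y'\in P^{-i}(w)$ satisfy $D_{y'}\cap E\ne\emptyset$, and none does if $i\le m$. By \eqref{eq:drop}, the points of $P^{-(n-i)}(y')$ contribute at most $(d-1)^id^{n-i}=q^id^n$ to the sum.
\end{proof}

We call such $w$ \emph{$\eta$-good}. Each $\sL_k$ has at most $\#E_\eta$ points that are not $\eta$-good, so $\eta$-good points exist. We call $w\in\sL$ \emph{flat} if $t$ equals a constant $t_w\le\infty$ a.e.\ on $D_w$. Then
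\begin{equation}\label{eq:flat}
 t\le t_w\quad\text{everywhere on }\sJ\cap D_w,
\end{equation}
because $t(x)=\sup_nt(x_n)$ and every $D_{x_n}$ has positive mass.

\subsection{The Lyapunov exponent}
By \eqref{eq:taylor}, for non-classical $x\in P^{-1}(D_{\xi_P})$,
\begin{equation}\label{eq:cocycle}
 \log|P'(x)|\le t(x)-t(P(x))\le t_+,
\end{equation}
with equality on the left if $\deg_x(P)=1$. The right inequality holds since $\rho(x,x_1)\le t(P(x))$.

The next lemma is in essence due to Favre and Rivera-Letelier \cite[Introduction and \S3]{FRL25}. We include a proof in our setting.

\begin{lemma}\label{lem:nonneg}
Suppose that $\chi\ge0$. Then every $\eta$-good point with $\eta\le1/2$ is flat. If moreover $t<\infty$ a.e., then $\chi=0$, $t-t\circ P=\log|P'|$ a.e., and $t$ is bounded on $\sJ$.
\end{lemma}

\begin{proof}
We may assume $t<\infty$ a.e. The functions $\min(t,M)-\min(t,M)\circ P$ have integral $0$ and are bounded below by the integrable function $\min(\log|P'|,0)$. Letting $M\to\infty$, Fatou's lemma gives $\chi\le\int(t-t\circ P)\,\rd\mu\le0$. So $\chi=0$ and $t-t\circ P=\log|P'|$ a.e.

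Suppose that $w\in\sL_k$ is $\eta$-good but not flat. Then there is $\gamma>0$ with $\mu(D_w\cap\{|t-a|>\gamma\})\ge\gamma$ for every real $a$. For regular $y\in P^{-n}(w)$, the function $t-t\circ P^n=\log|(P^n)'|$ is a.e.\ constant on $D_y$. By \eqref{eq:mass},
\[
 \mu\bigl(D_y\cap\{t-t(y)>\gamma\}\bigr)\ge\gamma d^{-n}\deg_y(P^n).
\]
Summing over $y$, we get $\mu\{x:t(x)-t(x_{n+k})>\gamma\}\ge\gamma/2$ for all $n$. This contradicts $t(x_n)\to t(x)<\infty$ a.e.

Finally, for a flat $w\in\sL_k$, we have $\sJ=P^k(\sJ\cap D_w)$. So $t\le d^kt_w$ on $\sJ$ by \eqref{eq:flat}.
\end{proof}

\begin{lemma}\label{lem:neg}
If $e=1$ and $\chi<0$, then $\limsup_nu_n^{1/n}<1$.
\end{lemma}

\begin{proof}
Since $e=1$, we have $P'\not\equiv0$. By monotone convergence, there is $m\ge1$ such that the bounded function $g(x):=\log|P'(x_m)|$ on $\sJ$ has negative integral. Put $g_n:=\sum_{k<n}g\circ P^k$ and $C:=t_++\sup|g|$. Let $r_n(x)$ be the number of $k<n$ for which $P$ has degree $>1$ at $P^k(x_n)=(P^k(x))_{n-k}$. Summing \eqref{eq:cocycle} along the orbit of $x_n$ gives
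\[
 0\le t(x_n)\le g_n(x)+C(r_n(x)+m).
\]
Hence, for $0<\theta\le(\log2)/C$,
\[
 u_n\le\int2^{-r_n}\,\rd\mu\le\int\exp(-\theta Cr_n)\,\rd\mu\le2^m\int\exp(\theta g_n)\,\rd\mu .
\]
For fixed $i$, the functions $g\circ P^{i+km}$, $k\ge0$, are independent. H\"older's inequality over $0\le i<m$ thus gives $u_{lm}\le2^m(\int\exp(m\theta g)\,\rd\mu)^l$. The last integral is $<1$ for small $\theta$, and $(u_n)$ is non-increasing.
\end{proof}

By Lemma \ref{lem:reduce}, each of (i), (ii), (iii) is equivalent to $u_{n+1}/u_n\to1$. This implies (iv), which says that $u_n^{1/n}\to1$. The set $R:=\{x\in\sJ:\deg_x(P)>e\}$ is a proper closed subset of $\sJ$, so (v) says that $\mu(R)=0$. Two implications remain.

\subsection{Proof of (iv)$\Rightarrow$(v)}
The set $R$ has empty interior in $\sJ$. Indeed, if $\sJ\cap D_y\subset R$ with $y\in\sL_k$, then \eqref{eq:compare} and \eqref{eq:ratio} give $u_{n-1}/u_n\ge1+d^{-k}/e$ for all $n>k$, contrary to (iv).

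Fix $\eta\le1/2$ and an $\eta$-good $w$. We claim that there are $v\in\sL\cap D_w$ and a set $A\subset\sJ\cap D_w$ of positive mass such that
\begin{equation}\label{eq:order}
 t(x')\le t(x)\quad\text{for all }x'\in\sJ\cap D_v\text{ and }x\in A .
\end{equation}
If $w$ is flat, take $v=w$ and $A=\sJ\cap D_w\cap\{t=t_w\}$, using \eqref{eq:flat}. If $e=1$, then $w$ is indeed flat by Lemmas \ref{lem:neg} and \ref{lem:nonneg}. In the remaining case, $t$ is continuous and non-constant on $\sJ\cap D_w$, and we take small disks around two points where its values differ.

Let $y\in P^{-n}(w)$ be regular, and suppose that $x\in R\cap D_y\cap P^{-n}(A)$. Pick $v'\in D_y\cap P^{-n}(v)$. By \eqref{eq:radial} and \eqref{eq:order}, $P$ has degree $\ge\deg_x(P)>e$ on all of $\sJ\cap D_{v'}$, which is impossible. So $R\cap P^{-n}(A)$ is covered by the disks of the non-regular preimages of $w$. By Lemma \ref{lem:regular} and \eqref{eq:mass},
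\[
 \mu(R\cap P^{-n}(A))\le\eta\,\mu(A).
\]
By mixing, the left side tends to $\mu(R)\mu(A)$. Hence $\mu(R)\le\eta$, and $\eta$ is arbitrarily small.\qed

\subsection{Proof of (v)$\Rightarrow$(iii)}
By Jensen's inequality and dominated convergence,
\begin{equation}\label{eq:subexp}
 0\ge\log u_n\ge-\sum_{k=1}^n\int\log\frac{\deg_{x_k}(P)}e\,\rd\mu(x)=o(n).
\end{equation}
We must show that $u_{n+1}/u_n\to1$. In what follows, ``good'' means $1/2$-good.

\smallskip
\textbf{Case 1.} If $t=\infty$ a.e., then Lemma \ref{lem:renewal} applies.

\smallskip
\textbf{Case 2.} Suppose that some good $w$ is not flat. Then there are a real $a$ and $v\in\sL_l\cap D_w$, for some $l$, such that $\mu(D_w\cap\{t\le a\})>0$ and $t(v)>a$. Let $y\in P^{-n}(w)$ be regular. By \eqref{eq:mass} and (v), some $x\in D_y$ satisfies $t(P^n(x))\le a$ and $\deg_x(P^n)=e^n$. By \eqref{eq:radial}, $P^n$ then has degree $e^n$ at every preimage of $v$ in $D_y$. Lemma \ref{lem:regular} yields $N_{n+l}\ge\#P^{-n}(v)\ge d^n/(2e^n)$. So $u_n$ decreases to a positive limit, and we are done.

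\smallskip
\textbf{Case 3.} Suppose that $t<\infty$ a.e.\ and that every good point is flat. By \eqref{eq:ratio}, it suffices to show that $\epsilon_n:=\lambda_n\{\deg_{\,\cdot}(P)>e\}$ tends to $0$.

Fix $k\ge1$. For each good $w\in\sL_k$, there is $x\in\sJ\cap D_w$ with $t(x)=t_w$ and $\deg_x(P)=e$, and the degree remains $e$ slightly above $x$. On $D_w$ the degree is a non-increasing function of $t$. So there is $\gamma>0$ such that, for every good $w\in\sL_k$,
\[
 \deg_{\,\cdot}(P)=e\quad\text{on }\Gamma_\infty\cap D_w\cap\{t>t_w-\gamma\}.
\]
Since $t<\infty$ a.e., there are $l\ge1$ and $v\in\sL_l$ for which $A:=\{x\in D_v:t(x)-t(v)<\gamma\}$ has positive mass.

Let $x\in\sJ\cap D_w$ with $w\in\sL_k$ good, and suppose that $P^i(x)\in D_v$ for some $k\le i\le n-l$. Put $y:=x_{i+l}$, so that $P^i(y)=v$. The set $D_y\cap P^{-i}(A)$ has positive mass, hence contains a point $x'$ with $t(x')=t_w$. Then
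\[
 t_w-t(y)=\rho(x',y)\le\rho(P^i(x'),v)<\gamma .
\]
So $P$ has degree $e$ at $y$, and therefore at $x_n$.

The events $P^i(x)\in D_v$, for $i=k,k+l,k+2l,\dots$, are independent. Consequently, the disks $D_y$ with $y\in\sL_n$, $y_k$ good, and $\deg_y(P)>e$ have total $\mu$-mass at most $(1-\mu(D_v))^{\lfloor(n-k)/l\rfloor}$. Apply \eqref{eq:compare} to these disks, and to the disks of the points of $\sL_k$ that are not good. This gives
\[
 \epsilon_n\le\frac{(1-\mu(D_v))^{\lfloor(n-k)/l\rfloor}}{u_n}+\#E_{1/2}\cdot\frac{q^k}{u_k}.
\]
By \eqref{eq:subexp}, the first term tends to $0$ as $n\to\infty$, and the second as $k\to\infty$.\qed

\section{Proof of Theorem \ref{thm:criteria}}\label{sec:criteria}

By Lemmas \ref{lem:reduce} and \ref{lem:renewal}, the conditions in Theorem \ref{thm:equi} hold whenever $t=\infty$ a.e.

\subsection{Proof of (i)}
After an affine conjugation, $P$ is monic. Put $r:=\diam\xi_P$. Then $r^d=\diam P(\xi_P)>r$, so $r>1$, and separability means $|P'(\xi_P)|=r^{d-1}$. For $a\in K$, the escape rate $G(a)=\int\log|x-a|\,\rd\mu(x)$ is non-negative, and vanishes exactly when $a\notin\Omega$. If $a\notin D_{\xi_P}$, then $|x-a|$ is constant on $D_{\xi_P}$. Let $c_1,\dots,c_k$ be the zeros of $P'$ in $D_{\xi_P}$, with multiplicity. Factoring $P'$, we obtain
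\begin{equation}\label{eq:chi}
 \chi=(d-1-k)\log r+\sum_{l=1}^kG(c_l)\ge0 .
\end{equation}

We may assume $t<\infty$ a.e. By Lemma \ref{lem:nonneg}, $\chi=0$. So $k=d-1$, no $c_l$ lies in $\Omega$, and $|P'(\xi_P)|=r^{d-1}$ gives $|d|=1$. The same lemma shows that $\tau:=-\log\diam$ is bounded on $\sJ$ and that
\begin{equation}\label{eq:cob}
 \tau-\tau\circ P=\sum_l\log|\cdot-c_l|\quad\text{a.e.}
\end{equation}
Every $a\in K\setminus\Omega$ lies below a point of $\sJ$, so $|\cdot-a|\ge\inf_\sJ\diam>0$ on $\overline\Omega$. Consider
\[
 V:=\sum_{l=1}^{d-1}\sum_{n\ge1}d^{-n}\log|\cdot-P^n(c_l)| .
\]
The weights add up to $1$. Hence $V-\log|\cdot-c_1|$ is a uniformly convergent series on $\overline\Omega$. It is continuous there, harmonic on $\Omega$, and zero at $\infty$.

Let $(\cA f)(x):=d^{-1}\sum_{P(x')=x}\deg_{x'}(P)f(x')$. On $L^2(\mu)$, this is the adjoint of $f\mapsto f\circ P$. As $P$ is monic, $\cA\log|\cdot-a|=d^{-1}\log|\cdot-P(a)|$. Applying $\cA$ to \eqref{eq:cob} gives $\cA\tau-\tau=V-\cA V$. So $V+\tau$ is $\cA$-invariant and, by mixing, equal to a constant $C_0$ a.e. We have $C_0>0$, since $|x-a|\ge\diam x$, with equality only when $a\prec x$.

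For $i\ge2$ with $P^{[i]}\not\equiv0$, set
\[
 h_i:=V+\frac1{i-1}\log\Bigl|\frac{P^{[i]}}{P'}\Bigr|
 =\bigl(V-\log|z-c_1|\bigr)+\frac1{i-1}\log\Bigl|\frac{(z-c_1)^{i-1}P^{[i]}}{P'}\Bigr| .
\]
The last rational function has no pole in $\overline\Omega$, and its value at $\infty$ is $\binom di/d$. So $h_i:\overline\Omega\to[-\infty,\infty)$ is continuous, it is subharmonic on $\Omega$, and $h_i(\infty)\le0<C_0$.

By \eqref{eq:cob}, the term of index $1$ attains the maximum in \eqref{eq:taylor} a.e. Thus $h_i\le V+\tau=C_0$ a.e., and $h_i\le C_0$ on all of $\sJ=\partial\Omega$ by continuity. The maximum principle \cite[Proposition 8.14]{BR} now gives $h_i<C_0$ on $\Omega$.

For a.e.\ $x$, there is $n$ with $D_{x_n}\cap E=\emptyset$. Then $h_i(x)\le h_i(x_n)<C_0=V(x)+\tau(x)$ for all these $i$. This says that the term of index $1$ is the only maximal one in \eqref{eq:taylor}. Hence $\deg_x(P)=1$ a.e.\qed

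\subsection{Proofs of (ii) and (iii)}
Suppose that $\sJ$ contains a classical point. Then $t$ is not bounded on $\sJ$, so $e=1$. If $\chi<0$, then condition (iv) of Theorem \ref{thm:equi} fails by Lemma \ref{lem:neg}. If $\chi\ge0$, then $t=\infty$ a.e.\ by Lemma \ref{lem:nonneg}. This proves (ii).

For (iii), note that $N_n/d^n$ is non-increasing. By the invariance of $\mu$,
\[
 I_n:=\int\bigl(t(x_n)-t(x_{n-1})\bigr)\rd\mu=\int\bigl(t(x_n)-t(P(x_n))\bigr)\rd\mu .
\]
By \eqref{eq:edge}, $\lim_nN_n/d^n>0$ if and only if $\inf_nI_n>0$. By \eqref{eq:cocycle}, $I_n\ge\chi$, which gives one implication. Conversely, if $\lim_nN_n/d^n>0$, then $e=1$ and condition (iv) holds. So $\deg_{\,\cdot}(P)=1$ a.e. The last integrand is then at most $t_+$ and tends a.e.\ to $\log|P'|$. Fatou's lemma gives $\chi\ge\limsup_nI_n>0$.\qed

\begin{remark}
Over $\bC_p$, the polynomial $(p+1)z^p-pz^{p+1}$ fixes $\xi_g$ with degree $p$, so it is non-simple. Its degree is prime to $p$, and its finite critical points $0$ and $1$ are fixed. So $\chi=0$ by \eqref{eq:chi}. Its resultant measures therefore equidistribute although $N_n=o(d^n)$. By \cite[Appendix]{NO}, the latter never happens for non-simple tame polynomials.
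\end{remark}

\section{Proof of Theorem \ref{thm:diverge}}\label{sec:diverge}

Let $Q>5$ be a power of $p$, and pick $\pi\in K$ with $|p|<|\pi|^4<1$. Pick $K$-integers $a_0,a_1,a_2$ in distinct residue classes, put $(v_0,v_1,v_2):=(2,4,4)$, and set
\[
 P:=\pi^{-3}F_0F_1F_2,\qquad F_i(z):=(z-a_i)^Q-\pi^{v_i}(z-a_i).
\]
The preimage of the closed unit disk lies in the residue classes of the $a_i$, with total degree $Q$ in each. So $\xi_P=\xi_g$ and $P$ is non-simple. By Lemma \ref{lem:reduce}, it suffices to show that $N_{n+1}/N_n$ diverges.

\subsection{A walk on the half-line}
Consider a disk with center $z$ and radius $r$, lying in the class of $a_i$ and mapped into the unit disk. Write $P=fH$ with $f=\pi^{-3}F_i$. On the disk, $|H|=1$ and $|f|\le1$. We have
\[
 P(z+h)-P(z)=\bigl(f(z+h)-f(z)\bigr)H(z+h)+f(z)\bigl(H(z+h)-H(z)\bigr).
\]
Since $|\binom Ql|<|\pi|^4$ for $0<l<Q$, the first term has supremum norm $\max\{|\pi|^{-3}r^Q,|\pi|^{v_i-3}r\}$ on $|h|\le r$. The second has norm at most $\max\{r^Q,|\pi|^2r\}$, which is strictly smaller. So the former maximum is the radius of the image. The degree of $P$ on the disk is $Q$ if $|\pi|^{-3}r^Q$ attains it, and $1$ otherwise.

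It follows that a disk of radius $|\pi|^s$ in the unit disk has the following preimages.
\begin{itemize}
\item In the class of $a_0$, there are $Q$ disks of radius $|\pi|^{s+1}$.
\item If $s>1+\sigma$, where $\sigma:=4/(Q-1)\in(0,1)$, then in each of the other two classes there are $Q$ disks of radius $|\pi|^{s-1}$.
\item If $s\le1+\sigma$, then in each of these two classes there is one disk, of radius $|\pi|^{(s+3)/Q}$, and $0<(s+3)/Q\le\sigma$.
\end{itemize}
Assign to such a disk the state $\lceil s-\sigma\rceil\in\{0,1,2,\dots\}$. Then $N_n$ is the total weight of the paths of length $n$ starting at $0$, where the steps have the weights
\[
 k\to k+1:\ Q,\qquad k\to k-1:\ 2Q\quad(k\ge2),\qquad1\to0:\ 2,\qquad0\to0:\ 2 .
\]

\subsection{The generating function}
The generating function $B(X)$ of the paths from $k\ge1$ to $k$ that stay $\ge k$ satisfies $B=1+2Q^2X^2B^2$. So $B=2/(1+\sqrt{1-8Q^2X^2})$. Splitting a path at its visits to $0$, and then at its last visit to each higher state below the final one, we find
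\[
 \sum_{n\ge0}N_nX^n=\Phi(X,B(X)),\qquad\Phi(X,B):=\frac1{(1-2X-2QX^2B)(1-QXB)} .
\]
Put $X_0:=1/(\sqrt8\,Q)$. For complex $X$ with $|X|\le X_0$, we have $|B|\le2$, $|QXB|\le1/\sqrt2$, and $|2X+2QX^2B|<2/Q$. So the only singularities on this closed disk are $\pm X_0$, where $B=2$. Moreover
\[
 \partial_B\Phi=QX(1-4QX^2B)\,\Phi^2
\]
does not vanish at $(\pm X_0,2)$, since $4QX^2B=1/Q$ there. Both points are thus square-root singularities with non-zero coefficient. Singularity analysis \cite[Theorem VI.5]{FS} gives non-zero real numbers $c_\pm$ such that
\[
 N_n=\bigl(c_++(-1)^nc_-+o(1)\bigr)X_0^{-n}n^{-3/2}.
\]
As $1\le N_{n+1}/N_n\le d$, both $c_++c_-$ and $c_+-c_-$ are positive. Their quotient $\beta$ is not $1$. Along the two parities of $n$, the ratio $N_{n+1}/N_n$ therefore tends to the distinct limits $\beta/X_0$ and $1/(\beta X_0)$.\qed

\end{document}
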